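# Modular moonshine in composite order

Claude

*Autonomous unpublished manuscript*

We find all elements $g$ of the monster for which the Tate cohomology group $\hat H^1(g,V)$ of the self dual integral form $V$ of the monster vertex algebra vanishes. This extends the main theorem of Borcherds's "Modular Moonshine III" from prime order to every order, and proves a conjecture of Urano. We also show that $V$ is the only monster invariant self dual integral form, and that the Carnahan–Urano conjecture on integral group rings is true for these elements but false for an element of order 25.

**Contents.**

1. Introduction. Notation.
2. Uniqueness of the integral form.
3. Lattices for cyclic 2-groups.
4. Elements of types $4B$, $8B$ and $8C$.
5. The vanishing of $\hat H^1(g,V)$.
6. Homomorphisms from representation rings.
7. Open problems.

## 1. Introduction.

Let $V=\bigoplus V_n$ be Carnahan's self dual integral form [C] of the monster vertex algebra $V^\natural$, graded by conformal weight. It is invariant under the monster $M$. Ryba's modular moonshine conjectures [R] reduce to the statement that $\hat H^1(g,V)=0$ for Fricke elements $g$ of prime order. Borcherds and Ryba [BR] proved this for small primes, and the main theorem of [B98] covers the primes $p\ge13$. The assumptions made in those papers were removed in [B99] and [C].

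Much less has been known in composite order. Vanishing was expected for all Fricke elements [C18, conjecture 2.2], and it holds for the types $15A$ and $21A$ ([BR], [U]). Urano found a Fricke element of order 8 for which it fails. He conjectured [U, conjecture 5.11] that it holds, for any self dual form, when all powers of $g$ are Fricke. Carnahan and Urano [CU] have since decomposed $V$ under an element of type $4A$. Our main result settles the question for every class.

**Theorem 5.1.** *The following are equivalent for $g\in M$.*

1. *$\hat H^1(g,V)=0$.*
2. *The 2-part of $g$ has type $1A$, $2A$, $4A$, $4B$, $8B$ or $8C$, and no power of $g$ has type $3B$, $5B$, $7B$ or $13B$.*
3. *The Conway–Norton symbol of $g$ is $N|h+$, where $N/h$ is not divisible by 8 or by the square of an odd prime.*

Urano's hypothesis is condition 2 with $4A$ and $8B$ left out, so his conjecture is true and its converse is false. Nothing is lost by working with Carnahan's form, because theorem 2.1 shows that there is no other $M$-invariant one. The lack of such a uniqueness theorem is pointed out in [C18].

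The proof in [B98] applies to $V$ a homomorphism from a representation ring that is not a trace. Carnahan and Urano conjectured that every such homomorphism, for every subgroup of $M$, produces a Hauptmodul. They proved this for $4A$ and had a partial result for $6A$. Theorem 6.1 proves it for all the cyclic groups in theorem 5.1, and disproves it for a cyclic group of order 25.

Restriction to Sylow subgroups reduces the vanishing to the prime order case and the types $4A$, $4B$, $8B$, $8C$. For the last three we follow [BR] and [C] in cutting $V$ into pieces of the Leech lattice vertex algebra. The structure of the Leech lattice $\Lambda$ as a module is then forced by a Hauptmodul: if $\gamma$ is the isometry corresponding to $g$, then $|\hat H^1(\gamma,\Lambda)|^{1/2}$ is a leading coefficient at the cusp 0, and for a Fricke element this coefficient is 1. (The link between the Fricke property and one dimensional twisted ground states goes back to Tuite [T].) For the converse we use Herbrand quotients at the prime 2, as Urano did in his example, and the simplicity of the modular vertex superalgebras at odd primes.

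We use the following known results, as well as some group orders and structures from the Atlas [A].

**(1.1)** ([CN], [B92].) An element $g$ of order $N$ has a symbol $N|h+e_1,e_2,\dots$. The $e_i$ are exact divisors of $N/h$, and $N|h+$ means that all of them occur. The series $T_g=\sum \mathrm{Tr}(g|V_n)q^{n-1}$ is the Hauptmodul of a group of matrices
$$e^{-1/2}\begin{pmatrix}ae&b/h\\cN&de\end{pmatrix},\qquad a,b,c,d\in\mathbf Z,\quad e\in\{1,e_1,e_2,\dots\}.$$
The symbol of $g^k$ is obtained by replacing $N,h$ by $N/(N,k),\ h/(h,k)$ and keeping the $e_i$ that divide the new quotient. We call $g$ Fricke if $N/h\in\{1,e_1,\dots\}$, and then $T_g(-1/Nh\tau)=T_g(\tau)$.

A Hauptmodul has only one pole, so we have the following estimates as $y\to0^+$.

- $T_g(iy)\sim \exp(2\pi/Nhy)$ if $g$ is Fricke, and $T_g(iy)$ is bounded otherwise.
- $T_g(r+iy)=O(\exp(2\pi e/N^2y))$ for rational $r$, where $e$ is the largest of $1,e_1,\dots$.

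The non-Fricke classes of prime order are $2B$, $3B$, $5B$, $7B$, $13B$. Every element of order $p^2$, for $p$ odd, has a power in one of them. The 2-elements with a power of type $2A$ have types $2A=2+$, $4B=4|2+$, $8C=8|4+$. Those with a power of type $4A$ have types $4A=4+$, $8B=8|2+$. The other classes of order 4 have symbols $4-$ and $4|2-$. Finally $T_{4A}(\tau)=-T_{2B}(\tau+1/2)$.

**(1.2)** ([BR], [B98], [B99], [C].) Let $x\in M$ have prime order $p$.

(a) If $x$ is Fricke then $\hat H^1(x,V)=0$.

(b) If $x$ has type $2B$ then $\hat H^i(x,V_n)=0$ unless $i\equiv n\bmod 2$.

(c) If $x$ has type $3B$, $5B$, $7B$ or $13B$, then $C_M(x)=O_p.2.S$. Here $O_p$ is extraspecial of exponent $p$, and $S$ is $Suz$, $HJ$, $A_7$ or $A_4$. The central involution of $2.S$ is represented by an element $\sigma$ of type $2B$, and the image of $x$ in $C_M(\sigma)=2^{1+24}.Co_1$ lies over an isometry of $\Lambda$ of order $p$ without fixed vectors. The group $O_p$ acts trivially on $\hat H^*(x,V)$, and $\sigma$ acts as $(-1)^i$ on $\hat H^i(x,V)$ [B98, section 6].

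**(1.3)** ([FLM], [CLS].) Let $x$ have type $\ell B$, where $\ell=2$ or 3. Let $\theta$ be an automorphism of $V_\Lambda$ of order $\ell$ lifting an isometry of order $\ell$ without fixed vectors. Then $(V^\natural)^x\cong(V_\Lambda\otimes\mathbf C)^\theta$. Restriction to this algebra identifies $N_M(\langle x\rangle)/\langle x\rangle$ with $N(\langle\theta\rangle)/\langle\theta\rangle$, the latter normalizer being taken in $\mathrm{Aut}(V_\Lambda\otimes \mathbf C)$. For $\ell=3$ this group is $3^{12}.2.Suz.2$, and the two centralizers correspond to its unique subgroup of index 2.

### Notation.

- $A^g$: the vectors of $A$ fixed by $g$.
- $D$: the $\mathbf Z_2$-lattice of rank 3 defined in section 3.
- $h(L)$: the subring of $\mathrm{Sym}(\bigoplus_{n>0}L(-n))\otimes\mathbf Q$ generated by the elements $h_n(a)$, $a\in L$. It is a polynomial ring on the $h_n(a)$ with $n>0$ and $a$ in a basis, and $h(L\oplus L')=h(L)\otimes h(L')$.
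- $\hat H^i(g,A)$: Tate cohomology of $\langle g\rangle$. We put $\hat H^*=\hat H^0\oplus\hat H^1$.
- $O$: the ring of integers of $\overline{\mathbf Q}_p$, regarded as a subring of $\mathbf C$ through a field isomorphism. Its maximal ideal is $\mathfrak m$.
- $\Phi(a,z)$: the series $\sum h_n(a)z^n=\exp(\sum_{n>0}a(-n)z^n/n)$.
- $q$: $e^{2\pi i\tau}$.
- $V_\Lambda$: the self dual integral form $\bigoplus_{\lambda\in\Lambda}h(\Lambda)e^\lambda$ of the Leech lattice vertex algebra ([B86], [DG]). We call $\lambda$ the momentum.

## 2. Uniqueness of the integral form.

A form over a subring $R$ of $\mathbf C$ is a graded $R$-submodule $U\subset V^\natural$, closed under all the products, such that $U_0=R\mathbf 1$ and each $U_n$ is spanned by a basis of $V^\natural_n$. It is self dual if each $U_n$ is unimodular for the invariant bilinear form with $(\mathbf 1,\mathbf 1)=1$.

**Theorem 2.1.** *$V$ is the only $M$-invariant self dual form over $\mathbf Z$.*

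Fix a prime $p$. Put $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$, and take $x$ and $\theta$ as in (1.3). The main step, which is also needed later, is the following.

**Proposition 2.2.** *If $U$ is an $M$-invariant self dual form over $O$ then $U^x=(V_\Lambda\otimes O)^\theta$.*

Put $B=U^x$. It is self dual because $\ell$ is a unit, and by (1.3) it is invariant under all automorphisms of $V_\Lambda\otimes\mathbf C$ that commute with $\theta$. Put $E_\lambda=\sum_{j\bmod \ell}\theta^je^\lambda$.

**Lemma 2.3.** *If $\lambda$ has norm 4 then $E_\lambda\in B$.*

Proof. The $\ell$-group of characters of $\Lambda/(1-\theta)\Lambda$ acts on $B$, so $B$ is graded by $\Lambda/(1-\theta)\Lambda$. The minimal norm of $(1-\theta)\Lambda$ is 16 if $\ell=2$ and 12 if $\ell=3$. If $\mu$ has norm 4 and is in the class of $\lambda$, then the $\ell$ vectors $\lambda-\theta^j\mu$ lie in $(1-\theta)\Lambda$ and their norms add up to $8\ell$. So one of them is zero.

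Hence the weight 2 part of $B$ in the class of $\lambda$ is $OcE_\lambda$ for some scalar $c$. The $2^{24}$ lifts of $-1$ to $V_\Lambda$ include one commuting with $\theta$, so the part in the class of $-\lambda$ is $OcE_{-\lambda}$. These two modules are dual and $(E_\lambda,E_{-\lambda})=\pm\ell$. Therefore $c$ is a unit. ∎

Write $\nu\sim\nu'$ if $\nu'\equiv\theta^j\nu\bmod p\Lambda$ for some $j$.

**Lemma 2.4.** *$B$ is stable under projection onto the momenta in any one class of $\sim$.*

Proof. For $\lambda$ of norm 4, the weight 2 coefficient of $Y(E_\lambda,z)E_{-\lambda}$ is, up to sign,
$$Q_\lambda=\tfrac12\sum_j(\theta^j\lambda)(-1)^2.$$
So $Q_\lambda\in B$. We use this to find pairs $a,b\in\Lambda\otimes O$ that span a totally isotropic subspace and have $a(-1)b(-1)\in B$. Call such pairs admissible. The coordinates used below are the usual ones for the real and complex Leech lattices [CS].

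If $\ell=2$ then $\Lambda\otimes O$ has an orthogonal basis $u_i$ of norm 2 vectors with $u_i\pm u_j\in\Lambda$. The corresponding $Q_\lambda=\lambda(-1)^2$ span all quadratic expressions in the $u_i(-1)$. So $a=b=u_i\pm\sqrt{-1}\,u_j$ is admissible for $i\ne j$.

If $\ell=3$, let $\zeta$ be a primitive cube root of 1. Then $\Lambda\otimes\mathbf Z_2$ has a $\mathbf Z_2[\theta]$-basis $u_1,\dots,u_{12}$ of norm 2 vectors, spanning mutually orthogonal planes, with $u_i-\theta^ku_j\in\Lambda$. (These differences are the vectors of shape $(3,-3\zeta^k,0^{10})$.) Write $u_i=a_i+b_i$ with $\theta a_i=\zeta a_i$ and $\theta b_i=\zeta^{-1}b_i$, so that $(a_i,b_j)=\delta_{ij}$. Omitting the modes $(-1)$, the corresponding $Q_\lambda$ are
$$3(a_i-\zeta^ka_j)(b_i-\zeta^{-k}b_j).$$
Their span contains $a_ib_j$ and $a_ib_i+a_jb_j$ for $i\neq j$, and so contains all $\sum c_{ij}a_ib_j$ with $\sum c_{ii}=0$. Thus $(a_i,b_j)$ and $(a_i+a_j,\,b_i-b_j)$ are admissible for $i\ne j$.

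For an admissible pair, the weight preserving mode of $a(-1)b(-1)$ is
$$a(0)b(0)+\sum_{k>0}\big(a(-k)b(k)+b(-k)a(k)\big).$$
The sum is a locally nilpotent derivation of the oscillator algebra. So the only eigenvalue on vectors of momentum $\nu$ is $(a,\nu)(b,\nu)$. By the Chinese remainder theorem, in each weight the projection onto the generalized eigenspaces whose eigenvalues lie in one class mod $\mathfrak m$ is a polynomial over $O$ in this operator. It therefore preserves $B$.

It remains to see that the eigenvalues mod $\mathfrak m$ for the pairs listed above determine the class of $\nu$; they are clearly constant on each class. Attach to $\nu$ the matrix $((u_i,\nu)(u_j,\nu))$ if $\ell=2$, and $((a_i,\nu)(b_j,\nu))$ if $\ell=3$, reduced mod $\mathfrak m$. If $\nu$ and $\nu'$ have the same eigenvalues, the difference of their matrices is scalar. It has rank at most 2, so it is zero. For $\ell=2$ this gives $\nu'\equiv\pm\nu\bmod p\Lambda$. For $\ell=3$, the $(b_j,\nu)$ are the coordinates of $\nu$ in $\Lambda/2\Lambda=\mathbf F_4^{12}$ and the $(a_i,\nu)$ are their conjugates, so $\nu'\in\mathbf F_4^*\nu$. ∎

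**Lemma 2.5.** *$E_\lambda\in B$ for every $\lambda\notin p\Lambda$.*

Proof. Regard $\Lambda/p\Lambda$ as a vector space over the field $\mathbf F_p[\theta]$. Suppose that $E_\lambda,E_\mu\in B$ and that $\lambda,\mu$ are independent in this space. Then $\lambda+\theta^j\mu\not\sim\lambda+\mu$ for $j\not\equiv0$. By lemma 2.4, $B$ contains the coefficients of $\sum_j\theta^j(Y(e^\lambda,z)e^\mu)$. The leading one is $\pm E_{\lambda+\mu}$.

Now suppose that $E_\lambda\in B$, that $\mu$ has norm 4, that $\mu'$ has norm 4 or 0, and that neither $\lambda$ nor $\lambda+\mu+\mu'$ is in $p\Lambda$. Choose $\kappa$ of norm 4 outside the span of $\lambda,\mu,\mu'$ in $\Lambda/p\Lambda$. Add $\kappa,\mu,\mu',-\kappa$ to $\lambda$ in turn. Each nonzero step is of the kind just considered, so $E_{\lambda+\mu+\mu'}\in B$.

The norm 4 vectors generate $\Lambda$, and a path whose steps have norm 4 never has two consecutive points in $p\Lambda$. The lemma now follows from lemma 2.3. ∎

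Proof of proposition 2.2. Fix a weight $n$. The module $V_\Lambda$ is spanned by the coefficients of the series
$$F(\lambda_1,\dots,\lambda_k)=\prod_i\Phi(\lambda_i,z_i)\,e^{\lambda_1+\dots+\lambda_k},\qquad (\lambda_i,\lambda_i)=4.$$
Choose $\mu_i\in\Lambda$ with $\sum\mu_i=0$, and with $\sum\theta^{j_i}\mu_i\ne0$ whenever the $j_i$ are not all congruent mod $\ell$. This only requires avoiding finitely many proper subspaces. Put $\lambda_i'=\lambda_i+p^r\mu_i$ with $r$ large, and expand
$$Y(E_{\lambda'_1},z_1)\cdots Y(E_{\lambda'_k},z_k)\mathbf 1 .$$
Its coefficients lie in $B$ by lemma 2.5. The terms in which the powers of $\theta$ are not all equal have momentum of norm greater than $2n$. So its weight $n$ part is that of
$$\pm\prod_{i<j}(z_i-z_j)^{(\lambda'_i,\lambda'_j)}\sum_m\theta^mF(\lambda'_1,\dots,\lambda'_k).$$
The product in front is a unit of $O((z_1))\cdots((z_k))$. Hence the weight $n$ coefficients of $\sum_m\theta^mF(\lambda'_1,\dots,\lambda_k')$ lie in $B$.

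We have $\Phi(\lambda'_i,z)=\Phi(\lambda_i,z)\Phi(\mu_i,z)^{p^r}$, which agrees with $\Phi(\lambda_i,z)$ mod $p$ in degrees less than $p^r$. So $A=(V_\Lambda\otimes O)^\theta_n$ satisfies $A=(A\cap B)+pA$. Nakayama's lemma gives $A\subset B_n$, and these are equal because both are self dual. ∎

Proof of theorem 2.1. Let $U$ be another such form. An automorphism of $\mathbf C$ extends to two semilinear automorphisms of $V^\natural$, one fixing $U$ and one fixing $V$. Both commute with $M$, so they differ by a central element of $\mathrm{Aut}(V^\natural)=M$ and are equal. Hence $U\otimes\mathbf Q=V\otimes\mathbf Q$.

The monster has an elementary abelian subgroup of order $\ell^2$ whose nontrivial elements $x$ all have type $\ell B$. Each of its eigenspaces on $U\otimes O$ is fixed by one of these $x$, so $U\otimes O=\sum_x(U\otimes O)^x$. By proposition 2.2, $U\otimes O=V\otimes O$. This holds for every $p$, so $U=V$. ∎

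## 3. Lattices for cyclic 2-groups.

In this section a lattice is a module that is free of finite rank over $\mathbf Z_2$, or a graded sum of such modules. The Krull–Schmidt theorem holds for lattices. We can also descend from $O$: if $A\otimes O$ is a summand of $A'\otimes O$, then each indecomposable summand of $A$ is a summand of $A'$. Indeed the maps are defined over a finite extension of $\mathbf Z_2$, say of degree $d$, so $A^{\oplus d}$ is a summand of $A'^{\oplus d}$.

**Lemma 3.1.** *Let $P=\langle t\rangle$ have order $2m$, a power of 2, and put $z=t^m$. A $P$-lattice $A$ with $\hat H^1(z,A)=0$ is the sum of a free module and a lattice on which $z$ acts trivially.*

Proof. The module $A'=A/A^z$ is free, say of rank $b$, over the discrete valuation ring $\mathbf Z_2[t]/(t^m+1)$. The map $1-z$ identifies it with the kernel of $1+z$, which is a pure submodule of $A$. So $(1+z)(A/2A)\cong A'/2A'$ is free of rank $b$ over $\mathbf F_2[t]/(t-1)^m$.

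It follows that the norm element $(t-1)^{m-1}(1+z)$ of $\mathbf F_2[P]$ has rank $b$ on $A/2A$. So $A$ has a pure submodule $\mathbf Z_2[P]^b$, and this is a direct summand. By counting ranks, $z$ acts trivially on a complement. ∎

Let $C=\langle t\rangle$ have order 4, and put
$$D=\mathbf Z_2[t]/\big((t-1)(t^2+1)\big).$$
This is the quotient of $\mathbf Z_2[C]$ by the rank 1 submodule on which $t=-1$. So $\hat H^0(t,D)=\mathbf Z/2$, $\hat H^1(t,D)=0$, and $\hat H^i(t^2,A\otimes D)=\hat H^{i+1}(t^2,A)$ for every lattice $A$. The traces of $t$ and $t^2$ on $D$ are $1$ and $-1$.

Call a $C$-lattice *good* if it is a sum of copies of $\mathbf Z_2$, $D$ and $\mathbf Z_2[C]$.

**Lemma 3.2.** *Let $A$ be a $C$-lattice and $n$ an integer. If $\hat H^{n+1}(t^2,A)=0$ and $\mathrm{Tr}(t|A)=(-1)^n\mathrm{Tr}(t^2|A)$, then $A$ is good. Also $D\otimes D$ is the sum of $\mathbf Z_2$ and a free module.*

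Proof. Let $n$ be even. By lemma 3.1, $A=A_0\oplus(\text{free})$ with $t^2=1$ on $A_0$, and the condition on traces forces $t=1$ on $A_0$. This applies to $D\otimes D$ and gives the last statement.

If $n$ is odd then the even case applies to $A\otimes D$. Tensoring once more with $D$ gives $A\oplus(\text{free})\cong D^a\oplus(\text{free})$ for some $a$. ∎

**Lemma 3.3.** *$h(D)$ is good.*

Proof. Under $t^2$, the lattice $D$ is the sum of the regular representation $R$ and the sign representation $I$. The ring $h(R)$ has a monomial basis permuted by $t^2$, and the fixed monomials have even degree. The ring $h(I)$ is the ring of symmetric functions, and $t^2$ sends the Schur function $s_\lambda$ to $(-1)^{|\lambda|}s_{\lambda'}$. So in degree $n$ the module $h(D)=h(R)\otimes h(I)$ is a sum of free modules and rank 1 modules with $t^2=(-1)^n$. In particular $\hat H^{n+1}(t^2,h(D)_n)=0$.

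The graded traces of $t$ and $t^2$ are
$$f_1(q)=\prod_{k>0}\frac1{(1-q^k)(1+q^{2k})},\qquad f_2(q)=\prod_{k>0}\frac1{(1-q^k)(1+q^k)^2}.$$
By Euler's identity, $f_1(q)/f_2(-q)=\prod_{k>0}(1-q^{4k-2})(1+q^{2k})=1$. Now apply lemma 3.2. ∎

Next let $G=\langle g\rangle$ have order 8, and put $t=g^2$. Call a $G$-lattice *good* if it is a sum of trivial modules and modules induced from good $C$-lattices. The indecomposable good lattices are the following cyclic modules.

| lattice | traces of $1,g^4,g^2,g$ | $\hat H^0(g,\cdot)$ | $\hat H^1(g,\cdot)$ |
|---|---|---|---|
| $\mathbf Z_2$ | $1,1,1,1$ | $\mathbf Z/8$ | 0 |
| $\mathbf Z_2[G/C]$ | $2,2,2,0$ | $\mathbf Z/4$ | 0 |
| $\mathrm{Ind}\,D$ | $6,-2,2,0$ | $\mathbf Z/2$ | 0 |
| $\mathbf Z_2[G]$ | $8,0,0,0$ | 0 | 0 |

Their characters are linearly independent. Good lattices are closed under summands, restriction to $C$, and (by lemma 3.2) tensor products.

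**Lemma 3.4.** *$h(\mathrm{Ind}\,D)$ is good.*

Proof. Write $h(D)=\bigoplus X_i$, with each $X_i$ homogeneous and indecomposable. Then $h(\mathrm{Ind}\,D)=\bigoplus X_i\otimes gX_j$. The terms with $i\ne j$ pair off into modules induced from the good lattices $X_i\otimes X_j$.

Let $Y=X_i\otimes gX_i$. As a $C$-lattice, $Y$ is free if $X_i$ is free, and is $\mathbf Z_2\oplus(\text{free})$ otherwise. By lemma 3.1, in the first case $Y$ is free over $G$, and in the second it is the sum of a free module and a module of rank 1. On this rank 1 module $g$ acts as $\mathrm{Tr}(g|Y)=\mathrm{Tr}(g^2|X_i)=1$. ∎

## 4. Elements of types $4B$, $8B$ and $8C$.

**Theorem 4.1.** *If $g$ has type $2A$, $4B$ or $8C$, then $V\otimes\mathbf Z_2$ is a permutation module for $\langle g\rangle$. If $g$ has type $4A$ or $8B$, then $V\otimes\mathbf Z_2$ is good. In all these cases $\hat H^1(g,V)=0$.*

The case $2A$ is known, and the decomposition for $4A$ was first found in [CU]. For $4A$ the theorem follows at once from lemma 3.2, (1.2b) and the identity $T_{4A}(\tau)=-T_{2B}(\tau+1/2)$. Elements of types $2A$ and $4B$ are powers of elements of type $8C$, so it remains to treat $8C$ and $8B$.

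Let $\gamma$ be an isometry of $\Lambda$ with characteristic polynomial $\prod(t^k-1)^{a_k}$. Put
$$s(\gamma)=\sum_k\frac{a_k}{24k}=1-\frac14\sum_\alpha\alpha(1-\alpha),$$
where the last sum is over the eigenvalues $e^{2\pi i\alpha}$ of $\gamma$, with $0\le\alpha<1$.

Every automorphism $\hat g$ of $V_\Lambda\otimes\mathbf C$ lies over some $\gamma$. It acts as $\gamma$ on the oscillators and sends $e^\lambda$ to $c(\lambda)e^{\gamma\lambda}$, where $c$ is a character of $\Lambda$ up to signs [DN]. The restriction $\chi$ of $c$ to $\Lambda^\gamma$ is a character. The graded trace of $\hat g$, normalized like $T_g$, is
$$S_{\hat g}(\tau)=\frac{\sum_{\lambda\in\Lambda^\gamma}\chi(\lambda)q^{(\lambda,\lambda)/2}}{\prod_k\eta(k\tau)^{a_k}}.$$

**Lemma 4.2.** *Let $\hat g$ have finite order. As $y\to0^+$, the function $S_{\hat g}(iy)\exp(-2\pi s(\gamma)/y)$ tends to $|\hat H^1(\gamma,\Lambda)|^{1/2}$ if $\chi=1$, and to 0 otherwise.*

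Proof. Let $\gamma$ have order $m$, and let $\Lambda^\gamma$ have rank $r=\sum a_k$ and determinant $d$. Poisson summation and the functional equation of $\eta$ show that the limit is $(\prod k^{a_k}/d)^{1/2}$ if $\chi=1$, and 0 otherwise.

As $\Lambda$ is unimodular, the image of the norm map is $m$ times the dual of $\Lambda^\gamma$. So $|\hat H^0(\gamma,\Lambda)|=m^r/d$. The Herbrand quotient depends only on the character and equals $\prod(m/k)^{a_k}$. Hence $|\hat H^1(\gamma,\Lambda)|=\prod k^{a_k}/d$. ∎

Now take $p=2$, let $x$ have type $3B$, and let $g$ be a 2-element normalizing $\langle x\rangle$. By (1.3) there is an automorphism $\hat g$, of the same order as $g$, that normalizes $\langle\theta\rangle$ and agrees with $g$ on $(V^\natural)^x$. We have $c(\theta\lambda)=\pm c(\lambda)$, so the valuation of $c$ is a $\theta$-invariant homomorphism from $\Lambda$ to $\mathbf Q$, and is zero. Thus $\hat g$ preserves $V_\Lambda\otimes O$. By proposition 2.2,
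$$(V\otimes O)^x\ \text{ is a direct summand of the $\langle \hat g\rangle$-module }\ V_\Lambda\otimes O.\tag{4.1}$$

**Lemma 4.3.** *Suppose that $g$ commutes with $x$. Then $\chi=1$. Suppose also that $gx$ is not Fricke. If $g$ is Fricke, with symbol $N|h+\cdots$, then $s(\gamma)=1/Nh$ and $\hat H^1(\gamma,\Lambda)=0$. If $g$ is not Fricke then $s(\gamma)\le0$.*

Proof. The character $\chi$ is $\theta$-invariant, so $\chi^3=1$. It also has 2-power order, so it is trivial.

Taking the trace of $g$ on $(V^\natural)^x$ in two ways gives
$$T_g+2T_{gx}=S_{\hat g}+2S_{\hat g\theta}.$$
Here we use that $gx^2$ and $\hat g\theta^2$ generate the same groups as $gx$ and $\hat g\theta$, and that the traces are rational. The isometry $\gamma\theta$ has no fixed vectors. So by lemma 4.2, on the imaginary axis each of $S_{\hat g}$ and $S_{\hat g\theta}$ is asymptotic to a function $C\exp(2\pi s/y)$ with $C\ge1$.

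If $g$ is not Fricke the left side is bounded, so $s(\gamma)\le0$. If $g$ is Fricke the left side is asymptotic to $\exp(2\pi/Nhy)$. Its leading coefficient is less than 2, so the term $2S_{\hat g\theta}$ must be of smaller order. Now apply lemma 4.2 to $S_{\hat g}$. ∎

Proof of theorem 4.1 for $8C$. The only class whose cube is $8C$ is $24G=24|4+2$, so all elements of order 3 in $C_M(g)$ have type $3B$. The order of $C_M(g)$ is divisible by 27, and $M$ has no element of order 72. So $C_M(g)$ contains an elementary abelian group of order 9 all of whose nontrivial elements have type $3B$. Each eigenspace of this group on $V\otimes O$ is a $\langle g\rangle$-summand of $(V\otimes O)^x$ for one of these elements $x$. By (4.1), it suffices to show that $V_\Lambda\otimes O$ is a permutation module for the corresponding $\hat g$.

The elements $gx$, $g^2x$, $g^4x$ have symbols $24|4+2$, $12|2+2$, $6+2$, and are not Fricke. By lemma 4.3, $H^1(H,\Lambda)=0$ for every subgroup $H$ of $\langle\gamma\rangle$. A theorem of Endo and Miyata [EM, theorem 1.5] says that a lattice with this property for a cyclic group is a summand of a permutation lattice. Transitive permutation modules for a 2-group are indecomposable over $\mathbf Z_2$, so $\Lambda\otimes\mathbf Z_2$ is a permutation module.

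Therefore $h(\Lambda)\otimes\mathbf Z_2$ is a permutation module, with a basis of monomials. The span of the $e^\lambda$ is also a permutation module, since by lemma 4.3 the stabilizer of $\lambda$ fixes $e^\lambda$. Their tensor product is $V_\Lambda\otimes O$. ∎

An element of type $8B$ commutes with no element of type $3B$, so we need a substitute.

**Lemma 4.4.** *An element $g$ of type $8B$ inverts some $x$ of type $3B$.*

Proof. Put $t=g^2$. It lies in $O_2(C_M(t^2))=2^{1+24}$, and its centralizer is $4.2^{22}.Co_3$, where the normal 2-subgroup lies in $2^{1+24}$ and has exponent 4. So the image $\bar g$ of $g$ in $Co_3$ is an involution. It commutes with an element of order 11, because $M$ has a class $88|2+$. There is just one class of such involutions in $Co_3$, and it has centralizer $2\times M_{12}$.

We may therefore take $\bar g$ to be the central involution of the complement in the subgroup $3^5{:}(2\times M_{11})$. It acts on the irreducible module $3^5$ as a scalar, and this scalar is $-1$ since $3^5$ does not divide $|M_{12}|$. The group $3^5$ is normal in a Sylow 3-subgroup of $Co_3$, which has order $3^7$. So $\bar g$ inverts an element $\bar x$ of order 3 in the center of that Sylow subgroup.

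In $C_M(t)/\langle t\rangle$, the involution $g$ and its conjugate by a preimage of $\bar x$ generate a dihedral group. Its rotation subgroup maps onto $\langle\bar x\rangle$. So $g$ inverts an element $x\in C_M(t)$ of order 3 lying over $\bar x$, and $3^7$ divides $|C_M(tx)|$. The classes with cube $4A$ are $12A$, $12B$, $12D$, and the 3-parts of their centralizer orders are $3^6$, $3^7$, $3^4$. Hence $tx$ has type $12B=12+4$, and $x$ has type $3B$. ∎

Proof of theorem 4.1 for $8B$. Take $x$ as in lemma 4.4, and put $G=\langle g\rangle$ and $C=\langle g^2\rangle$. The element $g$ exchanges the two nontrivial eigenspaces of $x$ on $V\otimes O$. Their sum is thus induced from a $C$-summand of $V\otimes O$, and is good by the case $4A$. By (4.1) it suffices to show that $V_\Lambda\otimes O$ is obtained from a good lattice by extending scalars.

The elements $g^2x$ and $g^4x$ have symbols $12+4$ and $6-$. So lemma 4.3 gives $s(\gamma^2)=1/4$ and $s(\gamma^4)\le0$. Suppose that $m$ of the eigenvalues of $\gamma$ have order 8 and $m'$ have order 4. Then
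$$1-\frac m{16}\le0,\qquad 1-\frac{3m}{64}-\frac{m'}{16}=\frac14,$$
so $m=16$ and $m'=0$.

Both $g$ and $\hat g$ exchange the nontrivial eigenspaces, of $x$ and $\theta$ respectively, so $T_g=S_{\hat g}$. In weight 1 this says that $\mathrm{Tr}(\gamma)=0$. Hence $\gamma$ has characteristic polynomial $(t^2-1)^4(t^4+1)^4$, and $s(\gamma)=1/16$. Since $T_g(iy)\sim\exp(2\pi/16y)$, lemma 4.2 shows that $\chi=1$ and $\hat H^1(\gamma,\Lambda)=0$.

Put $L=\Lambda\otimes\mathbf Z_2$. The torsion of $L/(\gamma-1)L$ is $\hat H^{-1}(\gamma,L)=0$, so this quotient is free of rank 4. By Nakayama's lemma, $L$ has 4 generators over the local ring
$$\mathbf Z_2[t]/\big((t^2-1)(t^4+1)\big)\cong\mathrm{Ind}\,D.$$
This ring has rank 6, so $L\cong(\mathrm{Ind}\,D)^4$. By lemma 3.4, $h(L)$ is good.

Since $m'=0$, every vector fixed by $\gamma^4$ is fixed by $\gamma^2$. So the stabilizer of any $\lambda\in\Lambda$ is 1, $C$ or $G$. It fixes $e^\lambda$, by lemma 4.3 for $C$ and because $\chi=1$ for $G$. Thus the span of the $e^\lambda$ is good, and so is its tensor product with $h(L)$. ∎

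The multiplicities in theorem 4.1 can be read off from the characters. Writing $c_X=\mathrm{Tr}(X|V_n)$, we get
$$\begin{aligned}
\hat H^0(4B,V_n)&\cong(\mathbf Z/4)^{c_{4B}}\oplus(\mathbf Z/2)^{(c_{2A}-c_{4B})/2},\\
\hat H^0(8C,V_n)&\cong(\mathbf Z/8)^{c_{8C}}\oplus(\mathbf Z/4)^{(c_{4B}-c_{8C})/2}\oplus(\mathbf Z/2)^{(c_{2A}-c_{4B})/4},\\
\hat H^0(8B,V_n)&\cong(\mathbf Z/8)^{c_{8B}}\oplus(\mathbf Z/4)^{(c_{4A}+c_{2B}-2c_{8B})/4}\oplus(\mathbf Z/2)^{(c_{4A}-c_{2B})/4}.
\end{aligned}$$

## 5. The vanishing of $\hat H^1(g,V)$.

We now prove theorem 5.1, stated in the introduction.

By the rule for powers in (1.1), all $p$-parts of $g$ are Fricke exactly when the symbol of $g$ is $N|h+$. Together with the lists in (1.1), this shows that conditions 2 and 3 are equivalent.

The $p$-part of $\hat H^1(g,V)$ embeds by restriction in the cohomology of the Sylow $p$-subgroup of $\langle g\rangle$. So condition 2 implies condition 1, by theorem 4.1 and (1.2a). The rest of this section proves the converse.

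**Proposition 5.2.** *If $g$ has a power $z$ of type $2B$ and no power of type $4A$, then $\hat H^1(g,V)\ne0$.*

Proof. Let $G=\langle g\rangle$ have order $N$, and let $v$ be the 2-adic valuation. For any $\mathbf Z[G]$-lattice $A$,
$$v\left(\frac{|\hat H^0(g,A)|}{|\hat H^1(g,A)|}\right)=\frac1N\sum_{k\in G,\ |k|\text{ even}}(1+v(|k|))\,\mathrm{Tr}(k|A).$$
(Compare [U, section 5].) Indeed both sides are additive and depend only on $A\otimes\mathbf Q$, and both equal $v(|K|)$ for $A=\mathbf Z[G/K]$.

So if $\hat H^1(g,V)=0$, the series $R=\sum_{|k|\text{ even}}(1+v(|k|))T_k$ has nonnegative coefficients, and $|R(1/2+iy)|\le R(iy)$.

Each $k\ne z$ in the sum has order at least 6 or has symbol $4-$ or $4|2-$. By (1.1), it contributes $O(\exp(2\pi/6y))$ at both points. But $T_z(iy)$ is bounded, while $T_z(1/2+iy)\sim-\exp(2\pi/4y)$. This is a contradiction for small $y$. ∎

Now let $x$ and $\sigma$ be as in (1.2c). Put $\mathcal V^i=\hat H^i(x,V)$, so that $\mathcal V=\mathcal V^0\oplus\mathcal V^1$ is a vertex superalgebra over $\mathbf F_p$ [BR]. We have $\mathcal V^1\neq0$, because $T_x$ has a negative coefficient. Put $W=\hat H^1(x,\Lambda)=\Lambda/(1-x)\Lambda$, which has dimension $24/(p-1)$.

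By the Frattini argument $C_M(x)=O_p\,C_M(x,\sigma)$, so every element of $C_M(x)$ acts on $\mathcal V$ like an element of $C_M(x,\sigma)$. The latter group acts on $\Lambda$, and hence on $W$, up to sign.

**Lemma 5.3.** *As a graded $C_M(x,\sigma)$-module, $\mathcal V^0$ is the even part of the exterior algebra on $\bigoplus_{n>0,\ p\nmid n}W_n$, where $W_n$ is a copy of $W$ of weight $n$. The kernel of the action of $C_M(x)$ on $\mathcal V^0$ is $O_p\langle\sigma\rangle$.*

Proof. The first statement is an equivariant form of the calculation in [B98, sections 5 and 6]. By (1.2c), $\mathcal V^0=\hat H^*(x,V^\sigma)$. By proposition 2.2, this is the part of $\hat H^*(x,V_\Lambda)$ fixed by $-1$. (Extending scalars does not affect the isomorphism class of a module.) Nonzero momenta are permuted freely by $x$, so $\hat H^*(x,V_\Lambda)=\hat H^*(x,h(\Lambda))$.

The module $\Lambda\otimes\mathbf Z_p$ is a sum of copies of the indecomposable lattice $I$ of rank $p-1$. By [B98, proposition 5.2], $\hat H^*(x,h(I))$ is an exterior algebra with one odd generator in each degree $n$ prime to $p$. The map $a\mapsto a(-n)$ from $I$ to $h(I)$, followed by projection onto the degree $n$ indecomposables, is multiplication by $n$. So it sends the generator of $\hat H^1(x,I)$ to a class that is not a sum of products, and this class can be used as the generator of degree $n$.

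Cup product identifies the cohomology of a tensor product with the tensor product of the cohomologies, as one checks on the three indecomposable lattices [B98, section 2]. Hence the equivariant maps $a\mapsto a(-n)$ identify $\hat H^*(x,h(\Lambda))$ with the exterior algebra on $\bigoplus W_n$. The first statement follows.

Suppose that an element of $C_M(x,\sigma)$ acts trivially on $W_1\otimes W_2\subset\mathcal V^0$. Then one of its two isometries acts trivially on $W$. By Nakayama's lemma this isometry has $p$-power order. The kernel of the map from $C_M(x,\sigma)$ to $Co_1$ is $\langle\sigma\rangle$, because $x$ fixes no nonzero vector of $\Lambda/2\Lambda$. So the kernel of the action on $\mathcal V^0$ maps to a normal $p$-subgroup of $S$, and such a subgroup is trivial. ∎

The next lemma is a characteristic $p$ version of a lemma of Dong and Mason [DM, lemma 3.1].

**Lemma 5.4.** *The map $a\otimes v\mapsto Y(a,z)v$ from $\mathcal V^0\otimes\mathcal V^1$ to $\mathcal V^1((z))$ is injective.*

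Proof. For $u,v\in V_n$, invariance of the bilinear form gives
$$(u,v)\mathbf 1=\pm\sum_j(L_1^ju/j!)_{2n-1-j}\,v.$$
The operator $L_1^j/j!$ preserves $V$, since it is adjoint to $v\mapsto v_{-j-1}\mathbf 1$ and $V$ is self dual. By Tate duality the induced pairing on $\mathcal V_n$ is perfect. So every nonzero homogeneous vector of $\mathcal V$ is sent to $\mathbf 1$ by some mode.

Applying this to the component of highest weight shows that $\mathcal V$ is a simple module for the algebra generated by the modes. It also shows that only multiples of $\mathbf 1$ are killed by all modes that lower weight. So the endomorphism ring of this module is $\mathbf F_p$.

Suppose that $\sum Y(a_i,z)v_i=0$, with the $a_i$ even and the $v_i$ linearly independent. For $b\in\mathcal V$, locality gives
$$(z-w)^m\sum Y(a_i,z)Y(b,w)v_i=0$$
for some $m$. This equation holds in $\mathcal V((z))((w))$, where $z-w$ can be cancelled. So the relation remains true when any product of modes is applied to all the $v_i$. By the Jacobson density theorem we may replace one $v_i$ by $\mathbf 1$ and the others by 0. This gives $a_i=0$. ∎

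**Proposition 5.5.** *Suppose that $g$ has a power $x$ of type $3B$, $5B$, $7B$ or $13B$. Then $\hat H^1(g,V)\ne0$.*

Proof. By proposition 5.2, we may assume that any power of $g$ of type $2B$ is the square of a power $t$ of type $4A$. No power of $g$ is then conjugate to $\sigma$ in $C_M(x)$. For if $t^2=\sigma$, then $t$ lies in $O_2(C_M(\sigma))$, in which $x$ centralizes only $\langle\sigma\rangle$. Since $O_p$ has exponent $p$, it follows that $\langle g\rangle\cap O_p\langle\sigma\rangle=\langle x\rangle$.

By lemma 5.3 and its proof, $K=\langle g\rangle/\langle x\rangle$ acts faithfully on $W\otimes W$, and $\mathcal V^0$ contains all tensor powers of $\mathbf F_p\oplus(W\otimes W)$. As in [BK], choose $w\in W\otimes W\otimes\overline{\mathbf F}_p$ with trivial stabilizer in $K$. The vectors $(1,kw)$, $k\in K$, are pairwise non-proportional, so their $|K|$-th tensor powers are linearly independent. Thus $\mathcal V^0\otimes\overline{\mathbf F}_p$ contains the regular representation of $K$.

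The norm element of $K$ is therefore nonzero on $\mathcal V^0\otimes\mathcal V^1$. By lemma 5.4 it is nonzero on $\mathcal V^1$. But on $\mathcal V^1$ it is the composite of corestriction and restriction,
$$\hat H^1(x,V)\to\hat H^1(g,V)\to\hat H^1(x,V),$$
so the middle group is nonzero. ∎

By (1.1), an element that fails condition 2 satisfies the hypothesis of proposition 5.2 or of proposition 5.5. The proof of theorem 5.1 is complete.

## 6. Homomorphisms from representation rings.

Let $G\subset M$, and let $R$ be a subring of $\mathbf C$. The representation ring of $R[G]$ is generated by the $R[G]$-lattices, with direct sum and tensor product as its operations. Let $\phi$ be a ring homomorphism to $\mathbf C$, defined on a subring containing all the $V_n\otimes R$, and put
$$T_\phi=\sum\phi(V_n\otimes R)q^{n-1}.$$
Carnahan and Urano [CU, conjecture 1.1] take the subring generated by the summands of the $V_n\otimes R$ and closed under Adams operations. They conjecture that $T_\phi$ is always a Hauptmodul for a discrete group containing some $\Gamma_0(N)$.

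**Theorem 6.1.**

1. *Let $G=\langle g\rangle$, where $g$ satisfies the conditions of theorem 5.1. For any $R$ and $\phi$ we have $T_\phi=T_k$ for some $k\in G$. So the conjecture holds for $G$.*
2. *Let $G$ be generated by an element of type $25A$. There is a homomorphism $\phi$, defined on the whole representation ring of $\mathbf Z[G]$, such that $T_\phi$ is not a Hauptmodul for any discrete group containing some $\Gamma_0(N)$. So the conjecture is false.*

Proof of part 1. By composing with base change we may take $R=\mathbf Z$. Let $A$ and $A'$ be sums of tensor products of the $V_n$, and suppose that they have the same character.

Fix $p$ and write $G=P\times H$, with $P$ the Sylow $p$-subgroup. Over an unramified extension of $\mathbf Z_p$, split $A$ and $A'$ into eigenspaces of $H$. By theorem 4.1 and (1.2a), these eigenspaces are all permutation modules for $P$, or are all good. In either case they are determined by their characters. So $A\otimes\mathbf Z_p\cong A'\otimes\mathbf Z_p$, by the Noether–Deuring theorem.

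Lattices that are isomorphic at every prime satisfy $A^{\oplus m}\cong A'^{\oplus m}$ for some $m>0$ [CR, §31]. Hence $\phi(A)=\phi(A')$. On the ring generated by the $V_n$, the map $\phi$ thus factors through a ring of integer valued functions on $G$. Every homomorphism from such a ring to $\mathbf C$ is evaluation at a point. ∎

For part 2 we need a restriction on the growth of Hauptmoduls.

**Lemma 6.2.** *Let $T=q^{-1}+O(q)$ be a Hauptmodul for a discrete group $\Gamma$ containing some $\Gamma_0(N)$. As $y\to0^+$, either $T(iy)$ is bounded, or $T(iy)=u\exp(2\pi/ky)+o(1)$ with $|u|=1$ and $k$ a positive algebraic integer.*

Proof. The only pole of $T$ is a simple one at $\infty$, so $\pm\Gamma$ contains $\beta=\begin{pmatrix}1&1\\0&1\end{pmatrix}$. If $T(iy)$ is unbounded then some $\delta=\begin{pmatrix}a&b\\c&0\end{pmatrix}\in\Gamma$ takes 0 to $\infty$. Then $T(iy)=T(a/c+i/c^2y)$ has the stated form, with $k=c^2$.

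The element $\beta\delta^{-1}\beta\delta$ has trace $2-c^2$. Some power of it lies in $SL_2(\mathbf Z)$, so this trace is an algebraic integer. ∎

Proof of part 2. Let $g$ have type $25A$. Then $x=g^5$ has type $5B$, and $K=G/\langle x\rangle$ has order 5. The indecomposable $\mathbf F_5[K]$-modules are the Jordan blocks $J_1,\dots,J_5$. They satisfy $J_2\otimes J_i=J_{i-1}\oplus J_{i+1}$ for $1\le i<5$ (with $J_0=0$), and $J_5\otimes J_i=J_5^{\oplus i}$. So the familiar quantum dimension
$$d(J_i)=\frac{\sin(i\pi/5)}{\sin(\pi/5)}$$
is a homomorphism on the representation ring of $\mathbf F_5[K]$. The cup product isomorphism for $\hat H^*(x,\cdot)$ commutes with $K$. Hence
$$\phi_\pm(A)=d(\hat H^0(x,A))\pm d(\hat H^1(x,A))$$
are two homomorphisms on the representation ring of $\mathbf Z[G]$. We show that one of them has the required property, by estimating
$$T_{\phi_+}+T_{\phi_-}=2\sum_nd(\mathcal V^0_n)q^{n-1}.$$

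As $g$ has order 25, it is not in $O_5\langle\sigma\rangle$. By lemma 5.3, it acts on $\mathcal V^0$ through an automorphism of order 5 of the 6 dimensional space $W$. This automorphism preserves the nondegenerate alternating form given by cup product. Its Jordan blocks of any given odd size therefore come in pairs, so there is no block of size 5. Put
$$m=\sum_{\text{blocks }J_i}\frac{i(i^2-1)}6.$$
Blocks of sizes $1,2,3,4$ contribute $0,1,4,10$, so $1\le m\le11$.

For $i\le4$ we have $\bigwedge^{i-1}J_i=J_i$, and $\bigwedge^2J_4=J_1\oplus J_5$. These give
$$\sum_jd\big({\textstyle\bigwedge^j}J_i\big)u^j=\prod_\alpha(1+e^{2\pi \sqrt{-1}\,\alpha}u),\qquad \alpha=\frac{i-1}{10},\frac{i-3}{10},\dots,\frac{1-i}{10}.$$
Let $P(u)$ be the product of these polynomials over the blocks of $W$. The six numbers $\alpha$ that occur satisfy $\sum\alpha^2=m/50$. By lemma 5.3,
$$T_{\phi_+}+T_{\phi_-}=q^{-1}\Big(\prod_{5\nmid n}P(q^n)+\prod_{5\nmid n}P(-q^n)\Big).$$
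For $0<u<1$ we have $0\le P(-u)\le P(u)$, so on the imaginary axis the sum in brackets lies between the first product and twice the first product. Also
$$\int_0^\infty\log P(e^{-r})\,dr=\sum_\alpha\sum_{k>0}\frac{(-1)^{k+1}\cos2\pi k\alpha}{k^2}=\pi^2\sum_\alpha\Big(\frac1{12}-\alpha^2\Big)=\pi^2\,\frac{25-m}{50}.$$
Comparing this integral with its Riemann sums, we get
$$\lim_{y\to0^+}y\log\big(T_{\phi_+}(iy)+T_{\phi_-}(iy)\big)=\frac45\cdot\frac1{2\pi}\cdot\pi^2\,\frac{25-m}{50}=2\pi\,\frac{25-m}{250}.$$

If both series were Hauptmoduls, lemma 6.2 would make $250/(25-m)$ an algebraic integer, and so an integer. But 250 has no divisor between 14 and 24. ∎

Laurent polynomials in $q$ are bounded as $y\to0^+$, so the same argument shows that one of the $T_{\phi_\pm}$ is neither a Hauptmodul nor a Laurent polynomial. By the main theorem of [CU], every $T_\phi$ is quasi-replicable. So the further conjecture in [CU], that quasi-replicable series are always of one of these two kinds, is also false.

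## 7. Open problems.

1. For the classes that fail the conditions of theorem 5.1, we have only shown that $\hat H^1(g,V)$ is nonzero. Compute it when the order of $g$ is divisible by 4, 9 or 25.

2. The restriction argument of section 5 shows that $H^1(G,V)=0$ whenever all Sylow subgroups of $G$ are cyclic and are generated by elements satisfying theorem 5.1. What happens for other subgroups, such as $11^2$?

3. For which subgroups of $M$ is the Carnahan–Urano conjecture true? What should replace it for the others?

4. Theorem 2.1 uses invariance under $M$. Are there self dual integral forms of $V^\natural$ that are not invariant?
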